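\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\IP}{\mathbf P}
\newcommand{\X}{\IP^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Sharp bounds on leaves]
{Sharp bounds on leaves with non-quasi-homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
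\subjclass[2020]{37F75 (primary), 14H50, 32S65, 14H20 (secondary)}
\keywords{Foliations, plane curves, Tjurina number}

\begin{abstract}
Let a plane curve of degree $d$ be a leaf of a foliation of degree $m$.
Esteves and Kleiman showed that its total Tjurina number exceeds
$(d-1)(d-m-1)$ by at least $u$, the number of its non-quasi-homogeneous
singularities. Our first theorem shows that the excess is also at least
$3u-m-1$, and that it is at least $u+m-1$ unless the foliation has a
polynomial first integral. The coefficient $3$ is optimal. Our second
theorem determines the least possible excess, exactly for all $u\le m$ and
in further ranges, and to within $m+1$ for all $u\le m(m+4)/8$. We also find
all triples $(d,m,u)$ with $u\ge1$ for which the Esteves--Kleiman bound is
attained, and we extend that bound to hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

How singular must a plane curve of large degree be, if it is a leaf of a
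foliation of small degree? Any answer bounds the degree of a leaf in terms of
its singularities. So it bears on the problem raised by Poincar\'e \cite{P}
and taken up a century later by Cerveau and Lins~Neto \cite{CL}.

Let $C\subset\X$ be a reduced complex curve of degree $d\ge2$. Assume $C$ is
a leaf of a foliation of degree $m$ with finite singular locus. Let $\tau$ be
the total Tjurina number of $C$, and $u$ the number of its singular points
that are not quasi-homogeneous. Define the \emph{excess} by
$$e:=\tau-(d-1)(d-m-1).$$
Du Plessis and Wall \cite{dPW}, Theorem~3.2, proved $e\ge0$. Esteves and
Kleiman \cite{EK}, Theorem~3.2, proved $e\ge u$.

The first bound has been much studied. Ellia \cite{El1} reproved it with
vector bundles and liaison. Dimca and Sticlaru \cite{DS} and Ellia \cite{El2}
described the curves attaining it. It was extended to hypersurfaces in
\cite{dPW2}, and to curves in higher space in \cite{EK1} and \cite{CHPSU}.
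Recently, non-quasi-homogeneous points were characterized by means of syzygies
in \cite{ABDM}, and the distance from $\tau$ to the upper bound of \cite{dPW}
was interpreted by means of foliations in \cite{AF}. To our knowledge,
however, $e\ge u$ has remained the best lower bound on $\tau$ in terms of $d$,
$m$ and $u$.

Our first main result is Theorem~\ref{main}. It asserts that
$$\tau\ge(d-1)(d-m-1)+\max\{u,\ 3u-m-1\}.$$
It also asserts that
$$\tau\ge(d-1)(d-m-1)+u+m-1,$$
unless the foliation is given by the pencil spanned by $C$ and a $d$-fold
line. Finally, it gives a sequence of further bounds, one for each integer
$k\ge1$.

Our second main result, Theorem~\ref{sharp}, concerns the optimal bound. Let
$\Phi(m,u)$ be the least excess that occurs for given $m\ge1$ and $u$, and set
$h:=\lfloor(m+1)/2\rfloor$. Then
$$\Phi(m,u)=\begin{cases}u,&\text{if }0\le u\le h;\\
u+\min\{8(u-h),\ m-1\},&\text{if }h<u\le m.\end{cases}$$
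Next, if $1\le k<m/2$, then
$$\Phi(m,u)=u+k(m-k)\quad\text{for}\quad
\frac{(4k+1)m-k^2+4}{8}\le u\le\frac{(k+1)(m+1-k)}2.$$
In particular, $\Phi(m,u)=3u-m-1$ whenever $2u=(k+1)(m+1-k)$. Here $u$ can be
of order $m^2$. So the coefficient $3$ cannot be increased, even if a larger
multiple of $m$ is subtracted. We do not determine $\Phi$ in the remaining
cases, but we prove
$$3u-m-1\le\Phi(m,u)\le3u\quad\text{for all }u\le m(m+4)/8.$$

Two complements follow. Theorem~\ref{equality} takes $d$ into account: it
lists the triples $(d,m,u)$ for which $e=u\ge1$ is possible.
Proposition~\ref{higher} proves the Esteves--Kleiman bound for hypersurfaces
of any dimension with isolated singularities.

The foliation amounts to a relation $a_1F_x+a_2F_y+a_3F_z=0$, where $F$
defines $C$. This relation is usually viewed as a section of the syzygy bundle
of the partials. We exchange the roles, and view the gradient of $F$ as a
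section of the syzygy bundle of $a_1,a_2,a_3$. The excess then becomes the sum
of a Chern number and of local terms. The key step is Lemma~\ref{key}. It
shows that a non-quasi-homogeneous point either contributes at least $8$ to
the excess, or uses up at least two units of a length that the Chern number
controls.

Two ingredients have precedents. Zero schemes of sections of rank $2$ bundles
lying inside the singular scheme of a curve were used, for another purpose, by
Greuel, Lossen and Shustin \cite{GLS1}. And our estimate of the Chern number,
Proposition~\ref{chern}, is essentially Ellia's form of the du Plessis--Wall
bounds, applied to the $a_i$.

We work over $\mathbf C$ throughout.

\section{Bounds on the excess}

\begin{subsct}\label{setup}\emph{Foliations and leaves}.
A foliation $\eta$ of $\X$ of degree $m$ is given by a vector field
$V=a_1\partial_x+a_2\partial_y+a_3\partial_z$, where the $a_i$ are forms of
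degree $m$. The field is taken modulo multiples of the Euler field, and is not
itself such a multiple. The singular locus $S$ of $\eta$ is cut out by the
maximal minors of the matrix with rows $(x,y,z)$ and $(a_1,a_2,a_3)$. A
reduced curve $C$ with equation $F=0$ is a \emph{leaf} if $F$ divides $V(F)$
and $S$ contains no component of $C$. As in \cite{EK}, leaves may be
reducible.

\emph{We assume that $S$ is finite.} This can always be achieved by removing
the divisorial part of $S$, which lowers $m$ and keeps $C$ a leaf. Then
$\deg S=m^2+m+1$; see \cite{EK}, (3.3.2).

Fix a leaf $C$ of degree $d\ge2$. Let $\Sigma$ be the scheme cut out by the
partials of $F$. Its length at $P$ is the Tjurina number $\tau_P$, and its
degree is $\tau$. Define $u$ and $e$ as in the introduction. Subtracting a
multiple of the Euler field from $V$, we arrange that
\begin{equation}\label{syz}
a_1F_x+a_2F_y+a_3F_z=0.
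\end{equation}
Let $Y\subset S$ be the subscheme cut out by $a_1,a_2,a_3$. For $P\in\X$, let
$t_P\ge0$ be the length of $S$ at $P$ minus that of $Y$. Set $c:=m^2-\deg Y$.
Then
\begin{equation}\label{sumt}
\textstyle\sum_Pt_P=m+1+c.
\end{equation}

On the chart $z=1$, set $f:=F(x,y,1)$ and
$$A:=a_1-xa_3,\qquad B:=a_2-ya_3,\qquad K:=-d\,a_3.$$
Then $\eta$ is given by $v:=A\partial_x+B\partial_y$, and Euler's formula
turns \eqref{syz} into $v(f)=Kf$. The ideal of $S$ is $(A,B)$, and that of $Y$
is $(A,B,K)$.

Call $\eta$ \emph{Hamiltonian along $C$} if $F/\ell^d$ is a first integral of
$\eta$ for some nonzero linear form $\ell$. By \eqref{syz}, this means
$V(\ell)=0$. Thus $\eta$ is Hamiltonian along $C$ if and only if
$a_1,a_2,a_3$ are linearly dependent.
\end{subsct}

\begin{subsct}\label{bundle}\emph{The bundle of relations}.
The $a_i$ define an exact sequence
$$0\to\cE\to\cO_{\X}^3\to\cI_Y(m)\to0.$$
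The sheaf $\cE$ is a second syzygy on a smooth surface, so it is locally free
of rank $2$. Since $Y$ is finite, $c_1(\cE)=-m$ and $c_2(\cE)=m^2-\deg Y=c$.

By \eqref{syz}, the gradient $(F_x,F_y,F_z)$ is a section of $\cE(d-1)$. Let
$\Sigma'$ be the zero scheme of this section. Locally, the partials are
combinations of the two coordinates of the section in a basis of $\cE$. So
$\Sigma'\subset\Sigma$. In particular $\Sigma'$ is finite, whence
$$\deg\Sigma'=c_2(\cE(d-1))=(d-1)(d-m-1)+c.$$
Let $\nu_P\ge0$ be $\tau_P$ minus the length of $\Sigma'$ at $P$. We obtain
the basic formula
\begin{equation}\label{basic}
\textstyle e=c+\sum_P\nu_P.
\end{equation}

We need a local description of $\cE$. Let $P$ lie in the chart $z=1$. Let
$\cO$ be the ring of holomorphic germs at $P$, and $\fm$ its maximal ideal. To
a triple $(w_1,w_2,w_3)\in\cO^3$ associate the form
$\theta:=w_1\,\dd x+w_2\,\dd y$ and the function $s:=(xw_1+yw_2+w_3)/d$. This
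substitution is invertible, and $\theta(v)-Ks=\sum w_ia_i$. So it identifies
the analytic stalk of $\cE$ with the module
$$R:=\{(\theta,s)\mid\theta(v)=Ks\},$$
and it carries the gradient to $(\dd f,f)$. Take a basis $(\theta_1,s_1)$,
$(\theta_2,s_2)$ of $R$, and write
\begin{equation}\label{local}
\dd f=g_1\theta_1+g_2\theta_2\quad\text{and}\quad f=g_1s_1+g_2s_2.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[(a)] The ideal of $\Sigma'$ at $P$ is $(g_1,g_2)$.
\item[(b)] The ideal $(s_1,s_2)$ has colength $t_P$.
\item[(c)] The form $\theta_1\wedge\theta_2$ is a unit multiple of
$K\,\dd x\wedge\dd y$.
\end{enumerate}
Indeed, (a) is the definition of $\Sigma'$. For (b), note that
$(s_1,s_2)=(A,B):K$, so $\cO/(s_1,s_2)\cong(A,B,K)/(A,B)$. And (c) is part of
the Hilbert--Burch theorem, since $R$ is the module of relations among the
elements $A,B,-K$, which have no common factor.
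\end{subsct}

\begin{proposition}\label{chern}
Let $j\ge0$ be the least integer with $\HH^0(\cE(j))\ne0$. Then $c\le jm$,
and $c\ge k(m-k)$ for $0\le k\le j$. Furthermore, $c=0$ if and only if $j=0$,
that is, if and only if $\eta$ is Hamiltonian along $C$.
\end{proposition}

\begin{proof}
Take a nonzero section of $\cE(j)$, and let $Z$ be its zero scheme. The
section is a triple of forms of degree $j$, which have no common factor as $j$
is minimal. These forms vanish on $Z$. So $Z$ is finite, and $\deg Z\le j^2$
by B\'ezout's theorem. But $\deg Z=c_2(\cE(j))=c-j(m-j)$. Hence
$$j(m-j)\le c\le jm.$$

If $2j\le m$, then $k(m-k)\le j(m-j)$ for $0\le k\le j$, and all the
assertions follow. If $2j>m$, then $\cE$ is stable. So $c_1(\cE)^2<4c_2(\cE)$
by Schwarzenberger's inequality; see \cite{OSS}, Chapter~II, \S1.2. Thus
$c>m^2/4\ge k(m-k)$ for every $k$, and the assertions follow again.
\end{proof}

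\begin{lemma}\label{standard}
Let $P$ be a non-quasi-homogeneous singular point of $C$. Then $K(P)=0$, and
the ideal $(f,f_x,f_y)$ of $\cO$ cannot be generated by two elements.
Furthermore, $f\in\fm^3$ and $\tau_P\ge9$.
\end{lemma}

\begin{proof}
These facts are well known. By Saito's theorem \cite{Sa}, an isolated
hypersurface singularity is quasi-homogeneous if and only if its equation lies
in the ideal of its partials. So in any relation among $f,f_x,f_y$, the
coefficient of $f$ lies in $\fm$. In particular $K(P)=0$. The other
coefficients lie in $\fm$ too. Otherwise, a vector field not vanishing at $P$
would be tangent to $C$, and its flow would move $P$ through singular points
of $C$. Thus $f,f_x,f_y$ form a minimal system of generators.

The simple singularities are quasi-homogeneous. So by their classification,
either $f\in\fm^4$, or $f\in(y,x^2)^3$ in suitable coordinates centered at
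$P$; see \cite{GLS2}, \S I.2.4. In the first case, work in $\cO/\fm^5$, which
has dimension $15$. There $4f=xf_x+yf_y$. So the image of $(f,f_x,f_y)$ is
spanned by the six products of $f_x,f_y$ with $1,x,y$. In the second case,
give $x$ and $y$ the weights $1$ and $2$, and work modulo the terms of weight
at least $6$. The quotient has dimension $12$, and the image of the ideal is
spanned by $f_x$, $f_y$ and $xf_y$. In both cases, $\tau_P\ge9$.
\end{proof}

\begin{lemma}\label{key}
Let $P$ be a non-quasi-homogeneous singular point of $C$. Then $\nu_P\ge1$.
If $t_P=0$, then $\nu_P=\tau_P\ge9$. If $t_P=1$, then $\nu_P=\tau_P-1\ge8$,
and both $\theta$ and $s$ vanish at $P$ for every $(\theta,s)\in R$.
\end{lemma}

\begin{proof}
At $P$, the ideal of $\Sigma'$ is generated by two elements, and that of
$\Sigma$ is not, by Lemma~\ref{standard}. So $\nu_P\ge1$.

For the rest, we pull \eqref{local} back to parametrized branches through $P$.
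Write $\ord$ for the order of vanishing in the parameter $t$. Give the form
$t^i\,\dd t$ the order $i+1$, so that $\ord\dd w=\ord w$ for $w\in\fm$.

Assume $t_P=0$. By \ref{bundle}(b), we may choose the basis with $s_1=1$ and
$s_2=0$. Then $g_1=f$. Suppose $g_2\in\fm$, and take a branch of $g_2=0$.
Along it, $\ord f$ is finite because $\Sigma'$ is finite, and
$\dd f=f\theta_1$. So $\ord f\ge\ord f+1$, which is absurd. Hence $g_2$ is a
unit, $P\notin\Sigma'$, and $\nu_P=\tau_P$.

Assume $t_P=1$. Since $K(P)=0$, the covectors $\theta_1(P)$ and $\theta_2(P)$
are dependent by \ref{bundle}(c). After a constant change of basis,
$\theta_2(P)=0$. By \ref{bundle}(b), we may take $x:=s_1$ and $y:=s_2$ as new
local coordinates. Then
$$f=xg_1+yg_2\quad\text{and}\quad\dd f=g_1\theta_1+g_2\theta_2.$$
Since $f\in\fm^2$, both $g_1$ and $g_2$ lie in $\fm$. They are coprime because
$\Sigma'$ is finite. Comparing the orders of $f$ and $\dd f$, we find
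\begin{equation}\label{orders}
\begin{aligned}
\ord y&=\ord\theta_2\quad\text{on each branch of }g_1=0,\\
\ord x&=\ord\theta_1\quad\text{on each branch of }g_2=0.
\end{aligned}
\end{equation}
On any branch, a form vanishing at $P$ has order at least
$2\min\{\ord x,\ord y\}$. So the first equation shows that every branch of
$g_1=0$ is tangent to $y=0$.

Let $n\ge1$ be the largest integer with $g_1,g_2\in\fm^n$, and let $G_i$ be
the term of degree $n$ of $g_i$. By what we just saw, $G_1=\alpha y^n$ for
some $\alpha\in\mathbf C$. The term of degree $n+1$ of $f$ is
$\vf:=xG_1+yG_2$, and
$$\dd\vf=\alpha y^n\,\theta_1(P).$$
If $\alpha=0$, then $\vf=0$, and so $G_1=G_2=0$, contrary to the choice of
$n$. Thus $\alpha\ne0$. Since $\dd\vf$ is closed, $\theta_1(P)=\beta\,\dd y$
for some $\beta\in\mathbf C$. Therefore
$$\vf=\frac{\alpha\beta}{n+1}\,y^{n+1}\quad\text{and}\quad
G_2=\alpha y^{n-1}\Bigl(\frac{\beta}{n+1}\,y-x\Bigr).$$

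Suppose $n\ge2$. Then some branch of $g_2=0$ is tangent to $y=0$. On it,
$\ord y>\ord x$, and so $\ord\theta_1\ge\min\{\ord y,\,2\ord x\}>\ord x$. This
contradicts \eqref{orders}.

Hence $n=1$, and $G_1,G_2$ are independent linear forms. So $(g_1,g_2)=\fm$,
and $\nu_P=\tau_P-1$. Finally, $\vf=0$ because $f\in\fm^3$. So $\beta=0$, and
$\theta_1,\theta_2,s_1,s_2$ all vanish at $P$.
\end{proof}

\begin{theorem}\label{main}
Let $C\subset\X$ be a reduced curve of degree $d\ge2$, with total Tjurina
number $\tau$ and with $u$ non-quasi-homogeneous singular points. Assume $C$
is a leaf of a foliation $\eta$ of degree $m$ with finite singular locus. Set
$e:=\tau-(d-1)(d-m-1)$ and $h:=\lfloor(m+1)/2\rfloor$. Then
\begin{equation}\label{b1}
e\ge\max\{u,\ 3u-m-1\}.
\end{equation}
Moreover,
\begin{equation}\label{b2}
e\ge\begin{cases}u+8(u-h),&\text{if $\eta$ is Hamiltonian along $C$;}\\
u+m-1,&\text{otherwise.}\end{cases}
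\end{equation}
Finally, for every integer $k\ge1$,
\begin{equation}\label{b3}
e\ge\min\{u+k(m-k),\ 9u-(3k+1)m-4\}.
\end{equation}
\end{theorem}

\begin{proof}
At each non-quasi-homogeneous point, Lemma~\ref{key} gives $\nu_P\ge1$ and
$\nu_P\ge9-4t_P$. At every other point, $\nu_P\ge0$ and $t_P\ge0$. So
\eqref{basic} and \eqref{sumt} yield
\begin{equation}\label{two}
e\ge u+c\quad\text{and}\quad e\ge9u-4(m+1)-3c.
\end{equation}
By Proposition~\ref{chern}, $c\ge0$; so $e\ge u$. Three times the first
inequality plus the second gives $4e\ge12u-4(m+1)$. Thus \eqref{b1} holds.

Let $j$ be as in Proposition~\ref{chern}. If $j\ge k$, then $c\ge k(m-k)$, and
the first inequality in \eqref{two} gives $e\ge u+k(m-k)$. If $j<k$, then
$c\le(k-1)m$, and the second gives $e\ge9u-(3k+1)m-4$. Thus \eqref{b3} holds.
If $\eta$ is not Hamiltonian along $C$, then $j\ge1$, and the same argument
gives $e\ge u+m-1$.

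Assume $\eta$ is Hamiltonian along $C$. Then $c=0$, so $\sum t_P=m+1$. A
nonzero constant relation among the $a_i$ gives, at every point $P$, a pair
$(\theta,s)\in R$ that does not vanish at $P$. So by Lemma~\ref{key}, no
non-quasi-homogeneous point has $t_P=1$. At most $h$ points have $t_P\ge2$.
Hence at least $u-h$ of the non-quasi-homogeneous points have $t_P=0$, and so
$\nu_P\ge9$. Therefore $e\ge u+8(u-h)$.
\end{proof}

\begin{remark}
For a fixed curve, $e$ increases with $m$. So \eqref{b1} holds even if $S$ is
infinite, and thus under exactly the hypotheses of \cite{EK}, Theorem~3.2,
over $\mathbf C$.

The other main result of \cite{EK} is Theorem~2.5. Its inequality says that
$\reg\Sigma\ge2d-m-3$ if $d>m+1$. This already holds for the subscheme
$\Sigma'$. Indeed, the Koszul sequence of the gradient, twisted by $-3$,
yields an exact sequence
$$\HH^1(\cI_{\Sigma'}(2d-m-5))\to\HH^2(\cO_{\X}(-3))\to\HH^2(\cE(d-4)).$$
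The last group is dual to $\HH^0(\cE(m+1-d))$, which vanishes if $d>m+1$. Then
the first group is nonzero, and so $\reg\Sigma'\ge2d-m-3$.
\end{remark}

\section{Sharpness of the bounds}

\begin{lemma}\label{germ}
Let $G,Q\in\cO$ define smooth germs with intersection multiplicity $i$. Let
$n,b\ge1$ and $\ve\in\{0,1\}$. Set
$$f:=Q^\ve(G^n-Q^b)\quad\text{and}\quad\Lambda:=(n-1)(b-1)+\ve(2n-1).$$
If $i=1$, then $f$ is smooth or quasi-homogeneous, with Tjurina number
$\Lambda$. If $i=2$, $n\ne b$ and $\min\{n,b\}\ge3-\ve$, then $f$ is not
quasi-homogeneous, and its Tjurina number is $2\Lambda+1$.
\end{lemma}

\begin{proof}
If $i=1$, then $f=y^\ve(x^n-y^b)$ in suitable coordinates. This polynomial is
weighted homogeneous, and its Milnor number is $(n-1)(b+\ve-1)+\ve n=\Lambda$.

Assume the hypotheses of the second case. By the Morse lemma with a parameter,
we may take $Q=y$ and $G=x^2+\vf(y)$ with $\vf(0)=0$ and $\vf'(0)\ne0$. Set
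$w:=y^\ve G^{n-1}$. Then
$$f_x=2nxw\quad\text{and}\quad(b+\ve)f-yf_y=(bG-ny\vf')\,w.$$
Since $n\ne b$, the elements $x$ and $bG-ny\vf'$ generate $\fm$. Hence
$$(f,f_x,f_y)=(f_y,\,xw,\,yw).$$
Modulo $G$, we have $f_y\equiv-(b+\ve)y^{b+\ve-1}$. If $\ve=1$, then
$f_y\equiv G^n$ modulo $y$. So the colength of $(f_y,w)$ is
$2(n-1)(b+\ve-1)+2\ve n=2\Lambda$. In particular, $w$ is a nonzerodivisor
modulo $f_y$. So the colength of $(f_y,xw,yw)$ is $2\Lambda+1$.

Suppose $\alpha f_y+(\beta x+\gamma y)w=0$. Then $\alpha\in(w)\subset\fm$, and
$\beta x+\gamma y\in(f_y)\subset\fm^2$ because $f\in\fm^3$. So
$\alpha,\beta,\gamma\in\fm$. Thus $(f,f_x,f_y)$ needs three generators, and so
$f\notin(f_x,f_y)$.
\end{proof}

\begin{subsct}\label{pencil}\emph{Pencils with tangencies}.
We use the same letter for a curve and its equation. Let $Q$ be a smooth curve
of degree $q$, and $G=G_1\cdots G_r$ a reduced curve of degree $g$. Assume
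that $G$ is smooth at each point of $Q\cap G$, is simply tangent to $Q$ at $u$
of these points, and is transversal to $Q$ at the others. Take $\ve\in\{0,1\}$
and positive integers $n_i,b$ with $\sum n_i\deg G_i=bq$. Whenever $G_i$ is
tangent to $Q$, require $n_i\ne b$ and $\min\{n_i,b\}\ge3-\ve$. For a general
$\lambda\in\mathbf C$, set
$$F:=Q^\ve\Bigl(\prod G_i^{n_i}-\lambda Q^b\Bigr)\quad\text{and}\quad
\omega:=QG\Bigl(\sum n_i\frac{\dd G_i}{G_i}-b\,\frac{\dd Q}Q\Bigr).$$

By Bertini's theorem, the curve $C$ defined by $F$ is smooth off $Q\cap G$. So
it is reduced, of degree $d=(b+\ve)q$. The form $\omega$ defines a foliation
of degree $m=q+g-2$ leaving $C$ invariant.

The singular locus $S$ of this foliation is finite. Indeed, $\omega$ has no
zero on $Q-G$. Near a point of $Q\cap G_i$, we can absorb units into $G_i$ and
$Q$, so that $F$ takes the form in Lemma~\ref{germ} and $\omega$ is a unit
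multiple of $n_iQ\,\dd G_i-bG_i\,\dd Q$. In the coordinates used above, this
form is $n_iy\,\dd x-bx\,\dd y$ or $2n_ixy\,\dd x+(n_iy\vf'-bG_i)\,\dd y$. Both
have an isolated zero. Since every curve meets $Q$, no curve lies in $S$.

By Lemma~\ref{germ}, the leaf $C$ has exactly $u$ non-quasi-homogeneous
points, and
$$\tau=u+\sum_i q\deg G_i\,\bigl((n_i-1)(b-1)+\ve(2n_i-1)\bigr)=u+(d-q)(d-g).$$
Therefore
\begin{equation}\label{excess}
e=u+(q-1)(g-1).
\end{equation}

When $Q$ is a line and $G$ is a tangent conic, $C$ is one of the curves of
P\l oski \cite{Pl}. The derivation attached to a pencil has also been used to
construct free curves; see \cite{DIMSV}.
\end{subsct}

\begin{lemma}\label{contact}
Let $Q$ be a smooth plane curve of degree $q$. Let $g\ge q$ and
$0\le2u\le qg$. Then there is a smooth curve $G$ of degree $g$ that is simply
tangent to $Q$ at $u$ points and transversal to $Q$ elsewhere. It can be
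chosen to avoid a given finite subset $T$ of $Q$.
\end{lemma}

\begin{proof}
Let $p$ be the genus of $Q$. Write $qg=2n+\delta$ with $\delta\in\{0,1\}$.
Then $n\ge q(q-1)/2=p-1+q$. Take disjoint reduced divisors $D'$ and $E'$ on
$Q-T$, of degrees $n-(p-1+q)$ and $\delta$. The sheaf $\cO_Q(g-2)(-2D'-E')$
has degree $2p-2$, and it has a square root $\cL$ with $\HH^0(\cL)=0$. This is
clear if $p=0$. If $p>0$, it holds because the theta functions with
half-integer characteristics have no common zero (\cite{Mu}, Chapter~II,
\S1); in other words, no translate of the theta divisor contains all the
$2$-torsion points of the Jacobian.

By Riemann--Roch, $\HH^1(\cL)=0$. So $\cL(1)$ is $0$-regular, and hence
nonspecial and globally generated. A general $D''\in|\cL(1)|$ is reduced and
avoids $D'$, $E'$ and $T$. The divisor $2(D'+D'')+E'$ lies in $|\cO_Q(g)|$. Its
support, taken with the reduced structure, contains $D''$, and so is
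nonspecial. Since $u\le n$, we can write this divisor as $2D+E$, with $D$ and
$E$ effective and $\deg D=u$.

We now deform it until $D+E$ is reduced. Consider the map
$$Q^u\times Q^{qg-2u}\to\Pic^{qg}(Q),\qquad(D,E)\mapsto\cO_Q(2D+E).$$
Let $Z$ be a component of the fiber over $\cO_Q(g)$ through the point just
found. Then $\dim Z\ge qg-u-p$. Let $P_1,\dots,P_r$ be the distinct entries of
a general point of $Z$. They avoid $T$, and $\Delta:=\sum P_i$ is nonspecial,
because it contains a deformation of $D''$. The variety $Z$ lies in a diagonal
$Q^r$, on which the map is given by $\sum m_iP_i$ with all $m_i>0$. At our
general point, the codifferential of this restriction has kernel
$\HH^0(\Omega^1_Q(-\Delta))=0$. So the restriction is smooth there, and
$\dim Z\le r-p$. Hence $r\ge qg-u$; that is, $D+E$ is reduced.

The divisor $2D+E$ is cut out on $Q$ by a form $G_0$ of degree $g$. Set
$G:=G_0+QM$, where $M$ is a general form of degree $g-q$. Then $G$ is smooth
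off $Q$ by Bertini's theorem. It is transversal to $Q$ along $E$. And it is
smooth along $D$, since there $\dd G=\dd G_0+M\,\dd Q$.
\end{proof}

\begin{lemma}\label{nine}
Let $l\ge1$ and $m\ge6l+4$, and set $h:=\lfloor(m+1)/2\rfloor$. Then there is
a foliation of degree $m$, with finite singular locus, having leaves of
arbitrarily large degree with $u=h+l$ and $e=h+9l$.
\end{lemma}

\begin{proof}
Set $g:=m+1$. Let $\Psi(x,y)$ be a binary form of degree $g$ with $h$ double
roots and $g-2h$ simple roots. As $g\ge6l+5$, we can write
$\Psi=y^6M_1+x^{6l}M_2$ with binary forms $M_i$. Let $p(x)$ be monic of degree
$l$ with simple roots. For general constants $\lambda_1,\lambda_2$, set
$$W:=p^4+p^2y^2+y^5+y^6(M_1+\lambda_1)+p^6(M_2+\lambda_2).$$
This polynomial has degree $g$ and leading form $\Psi$. By Bertini's theorem,
the affine curve $W=0$ is smooth off the $l$ points where $p=y=0$.

At such a point, $p$ and $y$ are coordinates. The initial forms of $W_p$ and
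$W_y$ are $2p(2p^2+y^2)$ and $2p^2y$. They have a common factor, so the Milnor
number exceeds $9$. They generate an ideal containing $p\fm^3$, and the
initial form of $4W-pW_p-yW_y$ is $-y^5$. So the Tjurina number is at most
$1+2+3+2+1=9$. Hence the point is not quasi-homogeneous. Its Tjurina number is
exactly $9$, by the count in the proof of Lemma~\ref{standard}.

Let $n\ge4$ be even and $\lambda$ general. Let $C$ be the closure of the curve
$(W-\lambda)^n=\lambda^n$. Its affine part is the disjoint union of $W=0$ and
of $n-1$ smooth level curves of $W$. Along the line at infinity, the
computations of \ref{pencil} apply, with $Q=z$, with $G$ the closure of
$W=\lambda$, and with $b=gn$ and $\ve=0$. They show that $\dd W$ defines a
foliation of degree $m$ with finite singular locus. They also show that the
points at infinity contribute $h$ to $u$, and $h+(d-1)(d-g)$ to $\tau$. The
affine points contribute $l$ and $9l$.
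\end{proof}

\begin{theorem}\label{sharp}
For $m\ge1$ and $u\ge0$, let $\Phi(m,u)$ be the infimum of the excess $e$,
taken over all foliations of degree $m$ with finite singular locus and all
their leaves of degree at least $2$ with exactly $u$ non-quasi-homogeneous
points. Set $h:=\lfloor(m+1)/2\rfloor$.
\begin{enumerate}
\item If $u\le h$, then $\Phi(m,u)=u$.
\item If $h<u\le m$, then $\Phi(m,u)=u+\min\{8(u-h),\ m-1\}$.
\item Let $k$ be an integer with $1\le k<m/2$. If
$$(4k+1)m-k^2+4\le8u\le4(k+1)(m+1-k),$$
then $\Phi(m,u)=u+k(m-k)$. In particular, $\Phi(m,u)=3u-m-1$ if
$2u=(k+1)(m+1-k)$.
\item If $u\le m(m+4)/8$, then $3u-m-1\le\Phi(m,u)\le3u$.
\end{enumerate}
The values in \textup{(1)--(3)} are attained by leaves of arbitrarily large
degree.
\end{theorem}

\begin{proof}
Let $0\le k<m/2$ and $2u\le(k+1)(m+1-k)$. Set $q:=k+1$ and $g:=m+1-k$; then
$g>q$. Take $Q$ and $G$ as in Lemma~\ref{contact}. Apply \ref{pencil} with
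$r=1$, $\ve=0$, $n_1=qn$ and $b=gn$, where $n\ge3$ is arbitrary. By
\eqref{excess},
\begin{equation}\label{upper}
\Phi(m,u)\le u+k(m-k).
\end{equation}

Take $k=0$. Then \eqref{upper} and \eqref{b1} yield (1).

In (2), the lower bound is \eqref{b2}. If $8(u-h)<m-1$, it is attained by
Lemma~\ref{nine} with $l:=u-h$, because $m\ge8l+2\ge6l+4$. It remains to
realize the value $u+m-1$. If $m\ge3$, use \eqref{upper} with $k=1$. Otherwise
$m=u=2$. Then apply \ref{pencil} to a conic $Q$ and two tangent lines, with
$\ve=0$, $n_1=b-1$, $n_2=b+1$ and any $b\ge4$.

In (3), the first hypothesis on $u$ says that the minimum in \eqref{b3} is
$u+k(m-k)$. The second lets us apply \eqref{upper}. If $2u=(k+1)(m+1-k)$, then
$u+k(m-k)=3u-m-1$, and both hypotheses hold.

In (4), the lower bound is \eqref{b1}. For $k=\lfloor(m-1)/2\rfloor$, we have
$(k+1)(m+1-k)\ge m(m+4)/4\ge2u$. So we may apply \eqref{upper} to the least
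$k\ge0$ with $2u\le(k+1)(m+1-k)$. Either $k=0$ or $2u>k(m+2-k)$. In both cases
$k(m-k)\le2u$.
\end{proof}

\begin{theorem}\label{equality}
Let $u\ge1$. There exists a foliation of degree $m$, with finite singular
locus, having a leaf $C$ of degree $d$ with $u$ non-quasi-homogeneous points
and with
$$\tau=(d-1)(d-m-1)+u$$
if and only if the following two conditions hold:
\begin{enumerate}
\item $2u\le m+1$ and $2u\le d-m-2$;
\item if $2u=m+1$ and $d$ is even, then $d\ge6u$.
\end{enumerate}
Every such foliation is Hamiltonian along $C$, and the $u$ points are
collinear.
\end{theorem}

\begin{proof}
Assume (1) and (2). Apply \ref{pencil} to a line $Q$ and to a general union
$G$ of $u$ conics tangent to $Q$ and of $m+1-2u$ lines. Then $e=u$ by
\eqref{excess}. If $2u\le m$, take $\ve=1$, the exponent $2$ on each conic,
and arbitrary positive exponents on the lines. This gives every
$d\ge m+2+2u$. If $2u=m+1$, then $\ve=1$ and exponents at least $2$ give every
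odd $d\ge m+2+2u$. And $\ve=0$ and exponents at least $3$ give every even
$d\ge6u$.

Conversely, assume $e=u\ge1$. By \eqref{basic} and Lemma~\ref{key}, we have
$c=0$, and each non-quasi-homogeneous point $P$ has $\nu_P=1$ and $t_P\ge2$.
So $2u\le m+1$ by \eqref{sumt}. By Proposition~\ref{chern}, the foliation is
Hamiltonian along $C$. Choose coordinates with $a_3=0$, and let $L$ be the
line $z=0$. On the chart $z=1$, we have $K=0$, so all the $t_P$ vanish there.
Hence the $u$ points lie on $L$.

The forms $a_1,a_2$ are coprime. So $F_x=-a_2H$ and $F_y=a_1H$ for some form
$H$, and $\cE$ has the basis $(-a_2,a_1,0)$, $(0,0,1)$. Thus $\Sigma'$ is cut
out by $H,F_z$, and $\Sigma$ by $a_1H,a_2H,F_z$. As $H$ and $F_z$ are coprime,
$\nu_P$ is the colength of $(a_1,a_2,F_z)$ at $P$. Write $F=z^\ve F_1$ with
$z\nmid F_1$; then $\ve\in\{0,1\}$.

Fix a non-quasi-homogeneous point $P$, and let $i$ be the intersection
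multiplicity of $F_1$ and $L$ there. We claim that $i$ is even and
$i\ge6-2\ve$.

We may assume $P=(0:1:0)$, and use the chart $y=1$. There
$v=A\partial_x-za_2\partial_z$ with $A=a_1-xa_2$, and $K=-d\,a_2$. So
\begin{equation}\label{pde}
Af_x=a_2\,(zf_z-d\cdot f).
\end{equation}
Since $\nu_P=1$ and $f_z\in\fm^2$, we have $(A,a_2)=\fm$. Hence
$$2\le t_P=\dim\cO/(A,za_2)-1=\dim\cO/(A,z).$$
Give $x$ and $z$ the weights $1$ and $2$. It follows that, up to terms of
higher weight,
$$A=\alpha z+\beta x^2\quad\text{and}\quad a_2=\gamma x,
\quad\text{with }\alpha\gamma\ne0.$$

Let $f_0$ be the part of $f$ of lowest weight. By \eqref{pde},
\begin{equation}\label{pde0}
(\alpha z+\beta x^2)\,\partial_xf_0=\gamma x\,(z\,\partial_zf_0-d\cdot f_0).
\end{equation}
If $x$ divided $f_0$ exactly $r\ge1$ times, it would divide the left side
exactly $r-1$ times, and the right side at least $r+1$ times. So $f_0$
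contains a monomial $z^N$, and is a form of degree $N$ in $z$ and $x^2$. We
have $N\ge3$ as $f\in\fm^3$. Also $N<d$, for otherwise $f$ would be a scalar
multiple of $z^d$.

Let $z^\kappa$ be the highest power of $z$ dividing $f_0$; then
$\ve\le\kappa\le N$. Compare the coefficients of $z^\kappa x^{2(N-\kappa)+1}$
in \eqref{pde0}, and those of $z^\ve x^{i+1}$ in \eqref{pde}. We get
$$2\beta(N-\kappa)=-\gamma(d-\kappa)\quad\text{and}\quad
\beta i=-\gamma(d-\ve).$$
Hence $\beta\ne0$, and
$$\frac i{d-\ve}=\frac{2(N-\kappa)}{d-\kappa}\le\frac{2(N-\ve)}{d-\ve}.$$
On the other hand, the monomial $z^\ve x^i$ occurs in $f$, so its weight is at
least $2N$. Thus $i=2(N-\ve)$, and the claim holds.

Write $H=z^\ve H_1$. Let $\vf$, $\psi$ and $\chi$ be the restrictions to $L$
of $F_1$, $ya_1-xa_2$ and $H_1$. Then $\chi$ divides both partials of $\vf$,
and Euler's formula gives $(d-\ve)\vf=\psi\chi$. Since $\beta\ne0$, each of
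the $u$ points is a root of $\psi$ of multiplicity exactly $2$. By the claim,
it is a root of $\chi$ of multiplicity at least $4-2\ve$. So
$$d-\ve-m-1=\deg\chi\ge(4-2\ve)u.$$
For either value of $\ve$, we get $d-m-2\ge2u$. Thus (1) holds.

Finally, suppose $2u=m+1$. Then $\psi$ has no roots besides the $u$ points.
Every root of $\vf$ is a root of $\psi$, since $\chi$ divides the partials of
$\vf$. So the claim shows that $d-\ve$ is even and at least $(6-2\ve)u$. Thus
(2) holds.
\end{proof}

\begin{remark}
If $m\ge2k+2$, then the value $u+k(m-k)$ in \eqref{upper} is also attained by
\emph{irreducible} leaves of arbitrarily large degree. Indeed, now
$g-2\ge q$. Take a smooth conic $G_2$ and a smooth curve $Q$ of degree $q$
that are simply tangent at $\min\{u,q\}$ points and transversal elsewhere; if
$q\ge2$, use Lemma~\ref{contact}. By the same lemma, take a smooth curve $G_1$
of degree $g-2$ that avoids $Q\cap G_2$ and provides the remaining tangencies.
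For large $n$, let $(n_1,n_2,b)$ be the primitive integer vector that is a
positive multiple of $(qn,\,q(n+1),\,gn+2)$. Apply \ref{pencil} with $\ve=0$.

Suppose $C$ is reducible. By Bertini's theorem,
$G_1^{n_1}G_2^{n_2}/Q^b=\rho\circ\xi$, where $\xi$ is a rational function on
$\X$ and $\rho$ is one on $\IP^1$ of degree at least $2$. Since $Q$ is
irreducible, $\rho$ has a single pole. It has a single zero too; otherwise
$G_1$ and $G_2$ would support distinct fibers of $\xi$, and so would meet on
$Q$. Thus $G_1^{n_1}G_2^{n_2}/Q^b$ is a proper power, contrary to primitivity.

One might hope to replace $u$ by $\mu-\tau$ in the bound $e\ge u$, where $\mu$
is the total Milnor number. This is impossible. In the second case of
Lemma~\ref{germ}, with $\ve=0$ and $n<b$, the Milnor number is $2\Lambda+n-1$,
which exceeds the Tjurina number by $n-2$. So the examples with $q=1$ and
$u\ge1$ have $e=u$, while $\mu-\tau$ is unbounded.
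\end{remark}

\section{Bounds for hypersurfaces}

\begin{proposition}\label{higher}
Let $X\subset\IP^n$, with $n\ge2$, be a hypersurface of degree $d\ge2$ with
isolated singularities and with equation $F=0$. Let $\tau$ be its total
Tjurina number, and $u$ the number of its non-quasi-homogeneous points. Assume
the partials of $F$ satisfy a nontrivial relation $\sum_{i=0}^na_iF_i=0$ with
forms $a_i$ of degree $m$; this is so if $X$ is invariant under a foliation by
curves of degree $m$. Then
$$\tau\ge(d-1)^{n-1}(d-m-1)+u.$$
\end{proposition}

\begin{proof}
Since $\tau\ge u$, we may assume $m<d-1$. The scheme $\Sigma$ cut out by the
partials is finite. So in general coordinates, $F_1,\dots,F_n$ cut out a
finite complete intersection $\Gamma$ of degree $(d-1)^n$. These forms satisfy
no nontrivial relation with coefficients of degree less than $d-1$. Hence
$a_0\ne0$.

Let $\Sigma'\subset\Gamma$ be defined by the annihilator of $a_0$ in
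$\cO_\Gamma$. This annihilator contains $F_0$, so $\Sigma'\subset\Sigma$.
Locally, $\cO_{\Sigma'}$ is isomorphic to the ideal $a_0\cO_\Gamma$. Now,
$n-1$ general linear combinations of $F_1,\dots,F_n$ meet the hypersurface
$a_0=0$ in a finite scheme of degree $m(d-1)^{n-1}$. Therefore
$$\deg\Sigma'=\deg\Gamma-\deg(\Gamma\cap\{a_0=0\})\ge(d-1)^{n-1}(d-m-1).$$

The local rings of $\Gamma$ are Gorenstein, so their nonzero ideals have
one-dimensional socles. Hence the local rings of $\Sigma'$ are Gorenstein. At
a non-quasi-homogeneous point, the ideal of $\Sigma$ has height $n$ and needs
exactly $n+1$ generators, by the first paragraph of the proof of
Lemma~\ref{standard}. By Kunz's theorem \cite{Ku}, the quotient of a regular
local ring by such an ideal is not Gorenstein. So $\Sigma'\ne\Sigma$ at each of
the $u$ points, and $\tau\ge\deg\Sigma'+u$.
\end{proof}

\begin{remark}
Without the term $u$, Proposition~\ref{higher} is due to du Plessis and Wall
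\cite{dPW2}. For $n=2$, it is the bound of Esteves and Kleiman, and the use of
liaison in the proof follows Ellia \cite{El1}. For $n\ge3$, we do not know the
optimal coefficient of $u$.
\end{remark}

\end{document}
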